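\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\lb}[1]{\,\mathopen{[}_{#1}\,}
\newcommand{\rb}[1]{\,\mathclose{]}_{#1}\,}
\newcommand{\cf}[1]{\langle #1 \rangle}

\title{Minimal subshift whose automorphism group contains a periodic group of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a minimal subshift on which at most four involutions of radius one generate an infinite periodic group of automorphisms. This group has intermediate growth, and the full automorphism group is not elementary amenable. For any unbounded nondecreasing function $f$, the complexity of the subshift can be made
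\[ O(n^3 f(n)). \]
In particular, torsion-freeness cannot be removed from the theorem of Cyr and Kra on automorphisms of minimal subshifts of polynomial complexity.
\end{abstract}

\section{Introduction}

A subshift is a closed set $X \subset A^\Z$ of sequences over a finite alphabet which is preserved by the shift $\sigma$. Its automorphisms are the homeomorphisms of $X$ that commute with $\sigma$, in other words the reversible cellular automata on $X$. They form a countable group $\Aut(X)$, whose subgroups depend strongly on the dynamics. For a mixing subshift of finite type, they include all finite groups and nonabelian free groups \cite{He69,BoLiRu88}. Minimal subshifts are much less accommodating. On them, a nontrivial automorphism moves every point and every word returns with bounded gaps, so no part of the space can be set aside for the action of a prescribed group.

Most of what is known in the minimal case is phrased in terms of the complexity $p_X(n)$, the number of words of length $n$ in $X$. The quotient $\Aut(X)/\langle\sigma\rangle$ is finite when the complexity is linear \cite{CyKr15,DoDuMaPe16}, and periodic when it is subquadratic \cite{CyKr16a}. Salo \cite{Sa14} showed that a periodic quotient can be infinite, by finding a Toeplitz subshift whose automorphism group is an infinitely generated subgroup of $\Q$. Pavlov and Schmieding \cite{PaSc23} realized every countable locally finite group as such a quotient. For higher complexities, the main restriction is a theorem of Cyr and Kra \cite{CyKr16b}: if $X$ is minimal and $p_X(n) = o(n^d)$, then $\Aut(X)$ is amenable, and each of its finitely generated \emph{torsion-free} subgroups is virtually nilpotent, with growth of degree at most $d-1$.

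Cyr and Kra left open whether this can be improved, noting that they could not even exclude that these automorphism groups are virtually abelian. The examples of \cite{PaSc23} show that some hypothesis on the subgroup is needed, but their finitely generated subgroups are virtually cyclic. They do not tell us whether torsion-freeness is needed. Behind this is a more basic problem: can the automorphism group of a minimal subshift, of any complexity, contain an infinite finitely generated periodic group, a group of intermediate growth, or an amenable group that is not elementary amenable? These are the problems of Burnside, Milnor and Day for this class of groups. For topological full groups of minimal subshifts, they were raised by Grigorchuk and Cornulier and solved by Matte Bon \cite{Ma15}. For automorphism groups, we know of no earlier example of any of the three kinds.

We give one example that is of all three kinds (see Theorem~\ref{thm:Main} and Lemma~\ref{lem:Complexity}):

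\begin{theorem}
\label{thm:Exists}
Let $f : \N \to \N$ be unbounded and nondecreasing. There is a minimal subshift $X$ with $p_X(n) = O(n^3 f(n))$ such that $\Aut(X)$ contains an infinite periodic group of intermediate growth, generated by at most four involutions.
\end{theorem}

The difficulty lies in having minimality and a finite alphabet together. Every countable group acts freely by automorphisms on some minimal system that need not be a subshift \cite{FrSeZu22}. On the other hand, a single head walking over a subshift turns its topological full group into automorphisms of a non-minimal subshift \cite{SaSc}, and by \cite{Ma15} this gives the Grigorchuk groups. In a minimal subshift, heads must occur with bounded gaps. A head that travels far must then pass others, and the number of heads that meet in one place has to stay bounded.

Our construction is hierarchical, like that of \cite{Sa14}. There, the holes in the skeleton of a Toeplitz subshift carry another copy of the subshift. An automorphism can be \emph{unlifted} so that it acts on the holes, and the group is analyzed through a quantity that contracts from one level of holes to the next. The unlifts of the shift have larger and larger radii, and each of them is a new generator. We arrange for the same few automorphisms to act on all levels at once. The part of a hole is played by a two-bit message that moves inside a long block, and that can be read and written only when it is at an end of the block. A message of the next level passes the block by riding in this hole, one bit at a time. Since the messages move, we can also place every state of a block in every long word, which gives minimality.

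Several ingredients come from elsewhere. Hierarchies of moving signals were used to build automorphisms of subshifts by Hochman \cite{Ho11}. The use of the Klein group on palindromic graphs is due to Grigorchuk \cite{Gr80,Gr84} and Nekrashevych \cite{Ne18}. Our contracting quantity is a count of traversals as in \cite{Ne18,BaNeZh22}, and we use it to bound the inverted orbits of Bartholdi and Erschler \cite{BaEr12}. Obtaining finite order from walls that occur with bounded gaps is an argument of \cite{CyKr16b}. We prove the versions of these facts that we need. What is new is the mechanism for passing one level through another, and the proof in Section~\ref{sec:Wires} that it works whatever states the lower blocks are in.

\section{Preliminaries}

The letter $A$ denotes a finite alphabet, $A^\Z$ has the product topology, and $\sigma(x)_i = x_{i+1}$. A \emph{subshift} is a nonempty closed set $X \subset A^\Z$ with $\sigma(X) = X$. It is \emph{minimal} if every word that appears in one of its points appears in all of them. A shift-commuting map has \emph{radius} $R$ if the $i$th symbol of the image of $x$ depends only on $x_{i-R} \cdots x_{i+R}$.

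A group is \emph{periodic} if all its elements have finite order. For a group with a fixed finite symmetric generating set, $\gamma(\ell)$ is the number of elements that are products of at most $\ell$ generators. By submultiplicativity, $\ell^{-1} \log \gamma(\ell)$ converges to its infimum. The growth is \emph{subexponential} if this infimum is $0$, and \emph{intermediate} if in addition $\gamma$ is not bounded by a polynomial. The \emph{elementary amenable} groups form the smallest class that contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions. We need two classical results. A finitely generated group of polynomial growth is virtually nilpotent \cite{Gro81}, and thus elementary amenable. A finitely generated periodic elementary amenable group is finite \cite{Ch80}.

Let $V = \{1,b,c,d\}$ be the Klein four-group, let $a_0$ and $a_1$ be involutions, and put
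\[ \Gamma = \langle a_0 \rangle * \langle a_1 \rangle * V, \qquad S = \{a_0, a_1, b, c, d\}. \]
We call $b,c,d$ the \emph{$V$-letters}. Words over $S$ are applied in reading order: if $\Gamma$ acts on a set, the \emph{trajectory} of a point $\xi$ under $w = s_1 \cdots s_\ell$ is the sequence $\xi, s_1 \xi, s_2 s_1 \xi, \ldots$, indexed by the \emph{times} $0, \ldots, \ell$. We write $w^\infty$ for the infinite repetition of $w$.

\section{Wires and conduction}
\label{sec:Wires}

We first let $\Gamma$ act on a full shift. Let $E = \{0,1\}^2$, and let $\epsilon$ be the empty word. For $e \in E$, write $e^0$ and $e^1$ for the words obtained by flipping the first and the second bit of $e$, respectively.

A \emph{cell} has a \emph{color} in $\{0,1\}$ and two \emph{slots}, left and right, each holding a binary word of length at most two. A \emph{configuration} is a finite or two-way infinite row of cells, with neighbors joined by labeled \emph{edges}. An edge is either \emph{plain}, with label $b$, $c$ or $d$, or it is a \emph{bracket}, with label $\lb{e}$ or $\rb{e}$ for some $e \in E$. By pairing each cell with the edge on its right, we identify the infinite configurations with a full shift $A^\Z$.

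Each edge has a \emph{gate}, which is an involution acting on the pair of words in the two slots next to it:
\[
\begin{array}{ll}
\mbox{plain edge:} & (u,v) \leftrightarrow (v,u), \\
\mbox{bracket } \lb{e}: & (uh, e) \leftrightarrow (u, e^h) \quad \mbox{for } h \in \{0,1\},\ |u| \leq 1, \\
\mbox{bracket } \rb{e}: & (e, hv) \leftrightarrow (e^h, v) \quad \mbox{for } h \in \{0,1\},\ |v| \leq 1.
\end{array}
\]
All other pairs are fixed. The \emph{idle letter} of a plain edge is its label, and that of a bracket is $d$.

A $V$-letter acts on a configuration by applying the gate of every edge for which it is not the idle letter. The letter $a_i$ exchanges the contents of the two slots in every cell of color $i$ that holds no word of length one. Distinct gates involve distinct slots, and each gate is applied by exactly two of the $V$-letters. Thus this defines an action of $\Gamma$, on finite configurations as well as on $A^\Z$, where the generators are automorphisms of radius one.

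The configurations we are interested in have properly nested brackets.

\begin{definition}
A \emph{wire} $W$ is a finite nonempty row of colored cells, its \emph{own cells}, in which neighbors are connected by \emph{joints}. A joint is either a plain edge or a \emph{link} $\lb{e} W' \rb{e}$. Here $W'$ is a previously constructed wire, the \emph{inner wire} of the link, and $e \in E$ is the \emph{idle value} of the link.
\end{definition}

The slots of a wire are not yet filled. We write $|W|$ for its number of cells, counting those of nested wires. The \emph{track} $T(W)$ is a path whose vertices we call \emph{positions}. These are the slots of the own cells from left to right, together with three extra positions for each link, placed between the two slots that the link connects. Thus a link has five consecutive positions, which we number $0, \ldots, 4$, where $0$ and $4$ are slots. We have $2 \leq |T(W)| \leq 5|W|$. The leftmost and rightmost positions are the \emph{ends}, denoted by $\lambda$ and $\rho$.

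A \emph{phase} of $W$ is, recursively, a pair $\varphi = (\omega, t)$, where $t \in T(W)$ and the \emph{setting} $\omega$ assigns to each link a phase of its inner wire. A phase and a \emph{message} $\mu = h_1 h_2 \in E$ determine a configuration $\cf{\varphi; \mu}$ as follows. If $t$ is a slot, then it holds $\mu$. If $t$ is a position of a link with idle value $e$, we use the table
\[
\begin{array}{c|ccc}
t & \mbox{slot } 0 & \mbox{inner message} & \mbox{slot } 4 \\ \hline
0 & h_1h_2 & e & \epsilon \\
1 & h_1 & e^{h_2} & \epsilon \\
2 & h_1 & e & h_2 \\
3 & \epsilon & e^{h_1} & h_2 \\
4 & \epsilon & e & h_1h_2
\end{array}
\]
All other slots of own cells hold $\epsilon$, and the inner message of every other link is its idle value. Each inner wire is filled recursively, from its phase and its message. The configuration determines the phase, since the lengths of the words in the own cells give $t$.

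Sending the message in two halves is what keeps the alphabet finite. An inner message has only four values, and it must be able to say that nothing is passing.

A letter $s \in S$ acts on a phase $(\omega, t)$ by acting on each inner phase in $\omega$, and by moving $t$ according to the following rules.
\begin{itemize}
\item If $s = a_i$ and $t$ is a slot in a cell of color $i$, then $t$ moves to the other slot of that cell.
\item If $s$ is a $V$-letter and $t$ is next to a plain edge whose label is not $s$, then $t$ crosses that edge.
\item If $s \in \{b,c\}$ and $t$ is a position of a link, then $t$ is moved by $(0\;1)(2\;3)$ if the position of the inner phase is $\lambda$, and by $(1\;2)(3\;4)$ if it is $\rho$.
\end{itemize}
In all other cases $t$ stays where it is. In particular, a letter moves the position by at most one step, and $V$-letters do not move it to or from an end.

\begin{lemma}
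\label{lem:Simulation}
Let $\varphi$ be a phase of a wire, $\mu \in E$ and $s \in S$.
\begin{enumerate}
\item We have $s\cf{\varphi; \mu} = \cf{s\varphi; \mu}$. In particular, the rules above define an action of $\Gamma$ on phases.
\item If a configuration $x$ contains $\lb{e} \cf{\varphi; \mu} \rb{e}$, then $sx$ contains $\lb{e} \cf{s\varphi; \mu'} \rb{e}$ in the same place, for some $\mu' \in E$. The gate of the left bracket does nothing unless the position of $\varphi$ is $\lambda$, and that of the right bracket does nothing unless it is $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
An end slot of $\cf{\varphi; \mu}$ is empty unless it is the position of $\varphi$. In that case it holds $\mu$, and writing another word $\mu' \in E$ there gives $\cf{\varphi; \mu'}$. The gate of a bracket can act only when the slot on its inner side holds a word of $E$, and it leaves a word of $E$ in that slot. Thus the second claim follows from the first one for the same wire.

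We prove the first claim by induction on the depth of nesting. The operations inside the inner wires update their phases correctly and keep their messages. The rules for $a_i$ and for plain edges are immediate, as $a_i$ does not touch a cell that holds half of a message. In a link, the left gate sees the inner message exactly when the inner position is $\lambda$, and the right gate exactly when it is $\rho$. When they do, both gates fix the triple $(\epsilon, e, \epsilon)$, and they permute the rows of the table by $(0\;1)(2\;3)$ and $(1\;2)(3\;4)$, respectively.
\end{proof}

From now on, every wire $W$ comes with a distinguished setting $\omega_W$, and equality of wires includes equality of settings. The \emph{translate} $gW$, for $g \in \Gamma$, is the same wire with setting $g\omega_W$. We write $W_1 \, z \, W_2$ for two wires joined by a plain edge with label $z$, and $W_1 \lb{e} M, \varphi \rb{e} W_2$ for two wires joined by a link with inner wire $M$ in phase $\varphi$.

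A \emph{subwire} of $W$ is a run of consecutive own cells, with the joints between them. Its track is an interval of $T(W)$. We will often use that on this interval, the position moves in $W$ just as it does in the subwire, except when a $V$-letter is applied at an end of the subwire.

The \emph{mirror image} $\overline W$ is obtained by reversing the order of the cells and joints, and recursively reflecting the inner wires and their phases. Labels of plain edges and idle values are kept. The rules for phases are symmetric, so reflection $\varphi \mapsto \overline\varphi$ commutes with $\Gamma$. A wire is \emph{palindromic} if $\overline W = W$. Translates of palindromic wires are palindromic.

A finite quotient $Q$ of $\Gamma$ \emph{controls} $W$ if the action on the orbit $\Gamma\omega_W$ factors through $Q$. Then $\Gamma$ acts on $Q \times T(W)$: it multiplies $q$ on the left, and moves $t$ as in the phase $(q\omega_W, t)$. The map $(q,t) \mapsto (qg,t)$ identifies the action for $gW$ with that for $W$.

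\begin{definition}
Let $Q$ control $W$. The graph $\GG_Q(W)$ has vertex set $Q \times T(W)$, and $(q,t)$ is adjacent to $s(q,t)$ for every $s \in S$, except when $s$ is a $V$-letter and $t$ is an end. The vertices $(q,\lambda)$ and $(q,\rho)$ are its \emph{end vertices}, and $\nu_Q(W)$ is the number of components that contain one. We say that $W$ \emph{conducts} if every end vertex is connected to a vertex at the opposite end, and that $W$ is \emph{$Q$-complete} if $\nu_Q(W) = 1$.
\end{definition}

Conduction does not depend on $Q$, because paths project to the corresponding graph on $\Gamma\omega_W \times T(W)$ and lift back from it. A single cell conducts, and so does a complete wire. Both properties pass to translates and mirror images. The graph of a subwire is a subgraph of the graph of the whole wire.

\begin{lemma}
\label{lem:Plain}
If $W_1$ and $W_2$ conduct and are controlled by $Q$, then $W = W_1 \, z \, W_2$ conducts, and $\nu_Q(W) \leq \min(\nu_Q(W_1), \nu_Q(W_2))$.
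\end{lemma}

\begin{proof}
A $V$-letter other than $z$ matches the right end vertices of $W_1$ bijectively with the left end vertices of $W_2$. So from any end vertex of $W$, we can walk through one wire, across the joint, and through the other wire. Every component counted by $\nu_Q(W)$ therefore contains a component counted by $\nu_Q(W_1)$ and one counted by $\nu_Q(W_2)$.
\end{proof}

The next lemma shows that conduction can be upgraded to completeness for an arbitrarily large quotient.

\begin{lemma}
\label{lem:Completion}
Let $Y$ conduct and let $Q$ control it. Then there is a $Q$-complete wire made of at most $|Q|$ copies of $Y$, with consecutive copies separated by a single cell between two plain edges.
\end{lemma}

\begin{proof}
We have $\nu_Q(Y) \leq |Q|$. It is thus enough to show that if $W$ conducts and $\nu_Q(W) > 1$, then $\nu_Q(W') < \nu_Q(W)$ for some wire
\[ W' = W \, z \, K_i \, d \, Y, \]
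where $K_i$ is a cell of color $i$. Every such wire conducts by Lemma~\ref{lem:Plain}.

Let $\rho$ denote the right end of $W$, and write $q \sim q'$ if $(q,\rho)$ and $(q',\rho)$ are connected in $\GG_Q(W)$. This relation has $\nu_Q(W)$ classes, and every component counted by $\nu_Q(W')$ contains one of them. So we only need to connect two classes.

Suppose that $zq \not\sim q$ for some $q \in Q$ and some $V$-letter $z$. Use this $z$ as the label. Then $(q,\rho)$ and $(zq,\rho)$ are adjacent in $\GG_Q(W')$.

Otherwise every class is $V$-invariant. As there is more than one class, we have $a_j q \not\sim q$ for some $j$ and $q$. Take $z = d$ and $i = 1-j$. Starting from $(bq,\rho)$, the letter $b$ leads into $K_i$, the letter $a_j$ does not move the position, and another $b$ leads to $(ba_jq,\rho)$. Since $bq \sim q$ and $ba_jq \sim a_jq$, this connects two classes.
\end{proof}

If $M$ is complete for some quotient, let $\Phi(M)$ be the orbit of the phase $(\omega_M, \lambda)$. It contains all phases in $\Gamma\omega_M \times \{\lambda,\rho\}$, and every position occurs in it. If $M$ is also palindromic, then $\Phi(M)$ is closed under reflection.

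\begin{lemma}
\label{lem:Link}
Let $M$ be complete for some quotient, and let $\varphi \in \Phi(M)$. Suppose that $Z$ is $Q$-complete, and that the action on $\Phi(M)$ factors through $Q$. Then $Z \lb{e} M, \varphi \rb{e} Z$ is $Q$-complete.
\end{lemma}

\begin{proof}
It is enough to connect one vertex at position $0$ of the link to one vertex at position $4$. Since $M$ is complete, any phase of $\Phi(M)$ at one end can be taken to the other end by a word that never applies a $V$-letter at an end. Such a word does not move an outer position in $\{1,2,3\}$.

Choose $q$ so that $q\varphi$ has position $\lambda$, and start from $(q,0)$. The letter $b$ moves the outer position to $1$. Take the inner position to $\rho$ and apply $b$, reaching $2$. Take it back to $\lambda$ and apply $b$, reaching $3$. Take it to $\rho$ once more and apply $b$, reaching $4$.
\end{proof}

\section{Palindromic substitutions}
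\label{sec:Subs}

We have seen how to build wires that can be crossed. We also need wires that are hard to cross with any one given word. In this section, $M$ is a palindromic wire controlled by $Q$, and
\begin{equation}
\label{eq:Subs}
W_0 = M, \qquad W_{i+1} = W_i \, b \, W_i \, c \, W_i \, d \, W_i \, c \, W_i \, b \, W_i.
\end{equation}
These wires are palindromic and controlled by $Q$, and they conduct if $M$ does. We have $|W_i| = 6^i|M|$ and $|T(W_i)| = 6^i|T(M)|$.

\begin{definition}
A \emph{traversal} of a wire $W$ by a word $w = s_1 \cdots s_\ell$ is a pair $(n,q)$, with $0 \leq n < \ell$ and $q \in Q$, such that the trajectory of $(q,\lambda)$ under $s_{n+1} \cdots s_\ell$ reaches position $\rho$ before it is at $\lambda$ again. The number of traversals is denoted by $N(W,w)$.
\end{definition}

We identify a traversal with the piece of trajectory from $\lambda$ to $\rho$. No $V$-letter is applied at an end during a traversal, so traversals of a subwire are also pieces of trajectories in the whole wire. In a palindromic wire, there are equally many traversals from right to left.

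\begin{lemma}
\label{lem:Contraction}
For every word $w$, we have $N(W_i, w) \leq (2/3)^i \, |Q| \, |w|$.
\end{lemma}

\begin{proof}
The case $i = 0$ is trivial. Let $W = W_i$, and let $z$ be a $V$-letter. Since $W$ is palindromic, folding the track of $W z W$ at its middle edge gives a $\Gamma$-equivariant map from $Q \times T(WzW)$ to $Q \times T(W)$.

A traversal $(n,q)$ of $WzW$ folds to a trajectory that starts at $\lambda$, visits $\rho$, and ends at its first return to $\lambda$. In particular, $(n,q)$ is a traversal of $W$. Let $y \in V$ be the product of the $V$-letters applied at $\rho$ before this return. The element $y$ is determined by $(n,q)$ and does not depend on $z$. The unfolded trajectory changes sides exactly when a $V$-letter other than $z$ is applied at $\rho$, so it ends on the right side only if $y \notin \{1,z\}$. This holds for at most two values of $z$. Therefore
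\[ \sum_{z \in \{b,c,d\}} N(WzW, w) \leq 2N(W,w). \]

All three wires $WzW$ are subwires of $W_{i+1}$. A traversal of $W_{i+1}$ contains a traversal of each of them, and it can be recovered from any of these by running the trajectory backwards to the last visit to $\lambda$. Thus $N(W_{i+1},w) \leq \min_z N(WzW,w) \leq \frac23 N(W,w)$.
\end{proof}

\begin{lemma}
\label{lem:Reflection}
Let $w$ be a nonempty word with $(2/3)^r |Q| |w| < 1$. If $W$ is controlled by $Q$ and has a translate of $W_r$ as a subwire, then no trajectory under $w^\infty$ in $Q \times T(W)$ visits both ends.
\end{lemma}

\begin{proof}
Such a trajectory is periodic, so it would pass from $\lambda$ to $\rho$ and traverse the subwire. Then $W_r$ has a traversal $(n,q)$ by $w^m$ for some $m$. For every $j$, the pairs $(n + i|w|, q)$ with $0 \leq i \leq j$ are traversals by $w^{m+j}$. Lemma~\ref{lem:Contraction} gives $j + 1 \leq (2/3)^r |Q| |w| (m+j)$, which fails for large $j$.
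\end{proof}

Let $I(W,w)$ be the set of points of $Q \times T(W)$ whose trajectory under $w$ visits an end, possibly at time $0$.

\begin{lemma}
\label{lem:Inverted}
For all $i, j \geq 0$ and all words $w$,
\[ |I(W_i,w)| \leq 2|Q| \left( 6^j |T(M)| + (2/3)^j |w| \right). \]
\end{lemma}

\begin{proof}
If $i \leq j$, the right-hand side exceeds $|Q \times T(W_i)|$. Otherwise, $W_i$ begins with a copy of $W_j$. A trajectory that visits $\lambda$ either starts in this copy, or traverses it from right to left just before its first visit to $\lambda$. Distinct starting points give distinct traversals. So at most $|Q||T(W_j)| + N(W_j,w)$ trajectories visit $\lambda$, and the same holds for $\rho$.
\end{proof}

\section{The example and its automorphisms}
\label{sec:Example}

We now build palindromic wires $M_0, M_1, \ldots$, each complete for some quotient. The wire $M_0$ is a single cell of color $0$, which is complete for the trivial quotient.

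Given $M_k$, write $\omega_k$ for its setting, let $\Phi_k = \Phi(M_k)$, and let $Q_k$ be the image of $\Gamma$ in the symmetric group of $\Phi_k$. Then $Q_k$ controls $M_k$. Let $W_{k,i}$ be the wires \eqref{eq:Subs} for $M = M_k$. Choose an integer $r_k \geq 1$, and put
\[ Y_k = W_{k,r_k}. \]
Let $Z_k$ be the $Q_k$-complete wire that Lemma~\ref{lem:Completion} builds from $Y_k$. For every $e \in E$ and every $\varphi \in \Phi_k$, write $\varphi = (g\omega_k, t)$ and form the wire
\[ gZ_k \lb{e} M_k, \varphi \rb{e} gZ_k. \]
Join these $4|\Phi_k|$ wires in any order by plain edges, call the result $U_k$, and let
\[ M_{k+1} = U_k \; d \; \overline{U_k}. \]
This wire is palindromic, and it is $Q_k$-complete by Lemma~\ref{lem:Link} and Lemma~\ref{lem:Plain}.

Say that a link has \emph{level} $k$ if its inner wire is $M_k$ and its phase is in $\Phi_k$. Put $B_k = 16|\Phi_k||Q_k|$. Every translate of $M_{k+1}$ has the following properties.
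\begin{itemize}
\item[(M1)] It consists of at most $B_k$ translates of $Y_k$. Consecutive ones are separated by a plain edge, by a cell between two plain edges, or by a link of level $k$.
\item[(M2)] For every $e \in E$ and $\varphi \in \Phi_k$, at least two of these links have idle value $e$ and phase $\varphi$.
\item[(M3)] If the phase of such a link has setting $g\omega_k$, then the link is immediately preceded and followed by the subwire $gM_k$.
\end{itemize}
For (M2), note that both translation and reflection permute $\Phi_k$. By (M1), we have $|M_{k+1}| \leq 2B_k|Y_k|$.

Our standing assumption is that each $r_k$ is large enough for
\begin{itemize}
\item[(R1)] $(2/3)^{r_k} \, k \, |Q_k| < 1$,
\item[(R2)] $C_k \, r_k^2 \, (2/3)^{r_k/2} \leq 1/(k+1)$, where $C_k$ is the constant of Lemma~\ref{lem:Growth},
\item[(R3)] $f(|Y_k|) \geq (|Q_k| B_k)^3$, where $f$ is the function of Theorem~\ref{thm:Exists}.
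\end{itemize}
The numbers $|Q_k|$, $B_k$ and $C_k$ depend only on $M_k$, so these choices can be made one after the other.

A \emph{state} of $M_k$ is a configuration $\cf{\varphi; \mu}$ with $\varphi \in \Phi_k$ and $\mu \in E$. Our subshift $X \subset A^\Z$ is the set of infinite configurations all of whose finite parts appear in a state of some $M_k$. It is nonempty by compactness.

\begin{lemma}
\label{lem:Structure}
Let $m > k$.
\begin{enumerate}
\item Every translate of $M_m$ consists of translates of $Y_k$, with consecutive ones separated by a plain edge, by a cell between two plain edges, or by a link whose level $j$ satisfies $k \leq j < m$. If the phase of such a link has setting $g\omega_j$, then it is preceded and followed by $gM_j$.
\item In a state of $M_m$, every run of $2|M_{k+1}|$ cells contains every state of $M_k$, enclosed in a pair of brackets.
\end{enumerate}
\end{lemma}

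\begin{proof}
The first claim follows from (M1) and (M3) by induction on $m$, since $Y_j$ consists of copies of $M_j$ joined by plain edges.

By the same induction, now also entering the links, a state of $M_m$ splits into \emph{blocks} with at most one cell between consecutive blocks. Here each block is a translate of $M_{k+1}$, and is a subwire of $M_m$ or of a wire nested in it. A run of $2|M_{k+1}|$ cells contains a whole block. The wire to which this block belongs has just one position, so in all but at most one of the links of the block, the inner message is the idle value. By (M2), the block contains $\lb{e} \cf{\varphi; e} \rb{e}$ for all $e \in E$ and $\varphi \in \Phi_k$.
\end{proof}

\begin{lemma}
\label{lem:Minimal}
The subshift $X$ is minimal and $\Gamma$-invariant. An element of $\Gamma$ acts trivially on $X$ if and only if it acts trivially on every $\Phi_k$.
\end{lemma}

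\begin{proof}
Every state of $M_m$ appears in a state of $M_{m+1}$. So any finite part of a point of $X$ appears in a state of $M_m$ for all large $m$. By Lemma~\ref{lem:Structure}, every state of every $M_k$ then appears in every point of $X$, enclosed in brackets. This gives minimality.

Let $x \in X$, and let $g \in \Gamma$ have length $\ell$. A finite part of $gx$ is determined by the part of $x$ that extends $\ell$ cells further in both directions. This larger part appears in a state, so the given part of $gx$ appears at the corresponding place in the image of that state. By Lemma~\ref{lem:Simulation}, the image is again a state, and it is the same state if $g$ fixes its phase. Hence $gx \in X$, and $gx = x$ if $g$ acts trivially on every $\Phi_k$.

Conversely, suppose $gx = x$. Every phase in $\Phi_k$ occurs in $x$ between brackets, so $g$ fixes it by the second part of Lemma~\ref{lem:Simulation}.
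\end{proof}

Let $G$ be the image of $\Gamma$ in $\Aut(X)$. We compute its growth function $\gamma$ with respect to $S$.

\begin{lemma}
\label{lem:Periodic}
With the standing assumptions, $G$ is periodic.
\end{lemma}

\begin{proof}
Let $w$ be a nonempty word over $S$, and let $k = |w|$. By (R1) and Lemma~\ref{lem:Reflection}, no trajectory under $w^\infty$ in $\Phi_{k+1}$ visits both ends.

Let $x \in X$, and apply $w^\infty$ to it letter by letter. Call an edge \emph{dead} if its gate never changes anything during this process. By Lemma~\ref{lem:Simulation}, whenever a state of $M_{k+1}$ appears in $x$ between brackets, one of these two brackets is dead. By Lemma~\ref{lem:Structure}, cutting $x$ at all dead edges leaves pieces with at most $n = 2|M_{k+2}|$ cells, and each piece evolves as an isolated finite configuration. The word $w$ permutes the finite set of configurations with at most $n$ cells. If $N$ is the order of this permutation, then $w^N$ fixes $x$, and $N$ does not depend on $x$.
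\end{proof}

Property (M3) has not been used yet. It is there for the next lemma, where it prevents the meetings of two messages from recording too much information about a word.

\begin{lemma}
\label{lem:Growth}
There is a constant $C_k$, depending only on $M_k$, such that for any choice of $r_k, r_{k+1}, \ldots$ and for $\ell = 6^{r_k-1}$, we have
\[ \log \gamma(\ell) \leq C_k \, r_k^2 \, (2/3)^{r_k/2} \, \ell. \]
\end{lemma}

\begin{proof}
We drop the index $k$ from $Q_k$, $r_k$, $W_{k,i}$ and $Y_k$, and write $C$ for various constants that depend only on $M_k$. Note that $|T(Y)| \geq 12\ell$. Taking $j = \lfloor r/2 \rfloor$ in Lemma~\ref{lem:Inverted}, we find a number $\delta$ with $1 \leq \delta \leq C(2/3)^{r/2}\ell$ such that
\[ |I(W_i,w)| \leq \delta \quad \mbox{for all } i \mbox{ and all words } w \mbox{ with } |w| \leq \ell. \]

Consider the following finite $\Gamma$-sets, which we call \emph{tests}.
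\begin{enumerate}
\item The sets $Q \times T(W_i)$ for $0 \leq i \leq r$.
\item The sets $Q \times T(U)$, where $U$ consists of two translates of $Y$, separated in one of the ways listed in (M1). There are at most $C$ such wires $U$.
\item The set $\Xi = Q \times T(Y) \times T(Y \lb{e} Y \rb{e} Y)$, for a fixed $e \in E$. Here $(q,t',t)$ evolves as the phase with position $t$ in which both outer copies of $Y$ have setting $q\omega_Y$ and the inner copy has phase $(q\omega_Y, t')$.
\end{enumerate}
Every test has at most $C \cdot 36^r$ points. We show that words of length at most $\ell$ act on the tests in few ways, and that their action on the tests determines them as elements of $G$.

\medskip
\emph{Counting the actions.} Let $|w| \leq \ell$. There are at most $C$ possibilities for the action of $w$ on $Q \times T(W_0)$. Suppose that its action on $Q \times T(W_i)$ is known. Let $U$ be $W_{i+1}$ if $i < r$, and a wire from a test of the second kind if $i = r$. The track of $U$ consists of the tracks of at most six translates of $W_i$, and at most three other positions. A point that lies in one of these translates, and does not correspond to a point of $I(W_i,w)$, moves as it does in the isolated translate. Its image is therefore known. At most $6\delta + 3|Q|$ points remain, and we can list them together with their images in at most $\exp(Cr\delta)$ ways.

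Next, suppose that the action on $Q \times T(Y)$ is known, and consider $(q,t',t) \in \Xi$. The pair $(q,t')$ evolves as in $Q \times T(Y)$. Until a bracket of the middle link first moves it, $t$ evolves as in an isolated copy of $Y$, or stays fixed if it is one of the positions $1,2,3$ of the link. Call the point exceptional if such a move occurs during $w$. Then $(q,t') \in I(Y,w)$. If $t$ starts in the left copy of $Y$, then just before the first such move, it is at the right end of that copy while $t'$ is at the left end of the inner copy. As $Y$ is palindromic, reflection commutes with the action on $Q \times T(Y)$. Running the two trajectories backwards, we see that $t$ and $t'$ were mirror images from the start. The same holds for the right copy. So each $(q,t') \in I(Y,w)$ gives at most five exceptional points, and again there are at most $\exp(Cr\delta)$ possibilities.

We have used at most $r + C$ such steps. Thus the words of length at most $\ell$ act on the tests in at most $\exp(Cr^2\delta)$ ways.

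\medskip
\emph{The tests determine the element.} Suppose that two words of length at most $\ell$ act in the same way on all tests. They have the same image in $Q$, so they agree on $\Phi_k$, and by (M2) also on $\Phi_m$ for $m < k$. We show by induction that they agree on $\Phi_m$ for $m > k$. This suffices by Lemma~\ref{lem:Minimal}.

Take a phase in $\Phi_m$. Its setting consists of phases of lower levels, so we only need to follow its position $t$. Decompose the corresponding translate of $M_m$ into translates of $Y$ and separators, as in Lemma~\ref{lem:Structure}. If no separator, including its two adjacent slots, is within distance $\ell$ of $t$, then $t$ moves as in an isolated translate of $Y$, which is a test of the first kind. Otherwise, $t$ stays within distance $2\ell$ of one separator, and never reaches the far ends of the two translates of $Y$ next to it. Unless the separator is a link of level $j > k$, the motion of $t$ is then given by a test of the second kind.

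In the remaining case, the inner wire is a translate $gM_j$. It is palindromic, so it begins and ends with the same translate $qY$ of $Y$. Since the link is preceded and followed by $gM_j$, the two translates next to the link are also $qY$. The inner position affects $t$ only through the times at which it is at an end. If it starts within distance $\ell$ of an end, then it moves as the corresponding position $t'$ of an isolated $qY$, and cannot reach the other end of $qY$. If not, it reaches neither end, and we let $t'$ be a midpoint of $T(Y)$, which also reaches neither end. In both cases the motion of $t$ is that of the point $(q,t',t) \in \Xi$, which was chosen independently of the word.

Thus $\log\gamma(\ell) \leq Cr^2\delta$, as required.
\end{proof}

\begin{theorem}
\label{thm:Main}
With the standing assumptions, $X$ is a minimal subshift, and $G \leq \Aut(X)$ is an infinite, residually finite, periodic group of intermediate growth. It is generated by at most four involutions of radius one.
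\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Minimal}, $X$ is minimal, and $G$ acts on the finite sets $\Phi_k$, faithfully on their union. So $G$ is residually finite. These actions are transitive and $|\Phi_k| \geq |T(M_k)| \geq 6^k$, so $G$ is infinite. It is generated by the images of $a_0, a_1, b, c$, and it is periodic by Lemma~\ref{lem:Periodic}.

By Lemma~\ref{lem:Growth} and (R2), the infimum of $\ell^{-1}\log\gamma(\ell)$ is $0$, so the growth is subexponential. Being infinite, finitely generated and periodic, $G$ is not elementary amenable. In particular, its growth is not polynomial.
\end{proof}

\begin{corollary}
\label{cor:NotElementary}
There is a minimal subshift whose automorphism group is not elementary amenable.
\end{corollary}

\subsection{Complexity and comparisons}

To finish the proof of Theorem~\ref{thm:Exists}, we count words. The exponent $3$ has a simple explanation: a window can see one bracket of a high level, and one message on each side of it.

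\begin{lemma}
\label{lem:Complexity}
With the standing assumptions, $p_X(n) = O(n^3 f(n))$.
\end{lemma}

\begin{proof}
All implied constants below are absolute. Let $n > |Y_0|$, and choose $k$ with $|Y_{k-1}| < n \leq |Y_k|$. Let $i \leq r_k$ be least such that $W = W_{k,i}$ has at least $n$ cells, and put $L = |W|$. If $i > 0$, then $L \leq 6n$, and if $i = 0$, then $L = |M_k| \leq 2B_{k-1}n$. Thus $L = O(B_{k-1}n)$.

Let $\kappa = |Q_{k-1}|$. Since $Q_{k-1}$ controls $M_k$, the wire $W$ has at most $\kappa$ translates, and $|\Phi_k| \leq 5\kappa L$.

Apply the first part of Lemma~\ref{lem:Structure} to $M_m$, where $m > k$, and recursively to all inner wires of level greater than $k$. We see that a state of $M_m$ is a row of translates of $W$, separated by plain edges, by cells between two plain edges, by links of level $k$, and by single brackets. A run of $n$ cells is contained in a \emph{frame}, meaning two consecutive translates together with their separator. A frame has at most $3L$ cells.

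Each translate of $W$ is a subwire of some wire in the nesting. Call it \emph{busy} if the position of that wire is on its track. A busy translate is determined by its setting, the position and the message, so it can look in $O(\kappa L)$ ways. Any other translate is determined by its setting and the contents of its two end slots, so it can look in $O(\kappa)$ ways.

There are thus $O(\kappa^2 L^2)$ frames whose separator is not a link. If the separator is a link of level $k$, it has $O(|\Phi_k|) = O(\kappa L)$ possible contents. In this case the two translates belong to the same wire, so at most one of them is busy, and there are $O(\kappa^3 L^2)$ frames. A word of length $n$ is given by a run of $n$ cells and one more edge label. Hence, by (R3),
\[ p_X(n) = O(\kappa^3 L^3) = O\big((|Q_{k-1}| B_{k-1})^3 n^3\big) = O(f(n) \, n^3). \qedhere \]
\end{proof}

If we take $f(n) = o(n)$, then the theorem of Cyr and Kra \cite{CyKr16b} quoted in the introduction applies with $d = 4$. So the automorphism group in Corollary~\ref{cor:NotElementary} can be taken to be amenable, and all of its finitely generated torsion-free subgroups are then virtually nilpotent, while $G$ is not. Since $G$ is periodic and $\sigma$ has infinite order, $G$ also embeds in $\Aut(X)/\langle\sigma\rangle$. This quotient is therefore not locally finite, unlike those in \cite{Sa14,PaSc23}.

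Although the construction resembles the filling of holes, $X$ is not a Toeplitz subshift, as those have abelian automorphism groups \cite{DoDuMaPe17}. In a Toeplitz subshift, all periods of a skeleton are in the same state. In $X$, the links of a given level are in many different states, and by (M2) an automorphism in $G$ only permutes the list of their phases. This is how a nonabelian group can act without taking us out of the minimal set.

Unlike in \cite{Sa14}, we have not computed the whole automorphism group, and the group $G$ is made for the purpose. We do not know whether the first Grigorchuk group itself acts faithfully by automorphisms on a minimal subshift, or whether the exponent $3$ in Theorem~\ref{thm:Exists} can be lowered. We also do not know whether a torsion-free group of intermediate growth can act faithfully in this way. By \cite{CyKr16b}, the complexity would then not be bounded by a polynomial.

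\end{document}
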